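\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\hm}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The cluster category of a marked surface]{On the Cluster Category of a Marked Surface: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to Br\"ustle and Zhang, of the cluster category $\mc_{(S,M)}$ of a marked surface without punctures. The classification of the indecomposable objects by curves is derived from one lemma on pairs of flags. The Auslander--Reiten triangles and the dimensions of the extension spaces are then read off from the cyclic order of the marked points in the universal cover. In particular, cluster-tilting objects correspond to triangulations and all rigid indecomposable objects are reachable. No result on string algebras is assumed.
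\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface with non-empty boundary, and let $M\subset\partial S$ be a finite set meeting every boundary component. Discs with at most three marked points are excluded. We work over an algebraically closed field $k$. A triangulation $\Gamma$ of $(S,M)$ defines a quiver with potential \cite{ABCP,LF}, and hence a cluster category \cite{A}. Up to equivalence, this category $\mc=\mc_{(S,M)}$ depends only on the marked surface \cite{KY,LF}. We do not need this fact, since $\Gamma$ stays fixed throughout.

Br\"ustle and Zhang \cite{BZ} described $\mc$ in terms of the surface, extending the case of the disc treated in \cite{CCS}. The purpose of this paper is to give a simpler proof of their results, which we now state. A \emph{curve} is a path in $S$ with endpoints in $M$, taken up to inversion and up to homotopy relative to its endpoints. It is \emph{non-boundary} if it is neither contractible nor homotopic to a boundary segment.

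\begin{thm}\label{indec}
Up to isomorphism, the indecomposable objects of $\mc$ are the following, without repetition:
\begin{itemize}
\item[(1)] a string object $X(\gamma)$ for each non-boundary curve $\gamma$;
\item[(2)] a band object for each element of $k^*\times\bigl((\pi_1(S)\setminus\{1\})/\!\sim\bigr)$, where $\sim$ is generated by inversion and conjugation (that is, cyclic permutation).
\end{itemize}
\end{thm}

Orient $\partial S$ so that $S$ lies on its left. This is the clockwise direction around a hole, as in \cite{BZ}, and the counterclockwise direction around a polygon. Moving the starting point of $\gamma$, its ending point, or both, forward to the next marked point gives curves ${}_s\gamma$, $\gamma_e$ and ${}_s\gamma_e$. We put $X(\gamma)=0$ if $\gamma$ is a boundary segment.

\begin{thm}\label{irred}
For each non-boundary curve $\gamma$ there is an AR-triangle
$$X(\gamma)\lra X({}_s\gamma)\oplus X(\gamma_e)\lra X({}_s\gamma_e)\lra X(\gamma)[1],$$
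and every AR-triangle starting or ending in a string object is one of these.
\end{thm}

\begin{prop}\label{tau}
The AR-translation moves both endpoints of a curve back to the preceding marked points. It fixes every band object.
\end{prop}

For a triangulation $\Gamma'$, let $T_{\Gamma'}$ be the sum of the objects $X(a)$ over its internal arcs $a$. We write $f_a$ for the flip at $a$ and $\mu_a$ for the mutation at $X(a)$.

\begin{thm}\label{flip}
For every triangulation $\Gamma'$ the object $T_{\Gamma'}$ is cluster-tilting, and $\mu_a(T_{\Gamma'})=T_{f_a(\Gamma')}$.
\end{thm}

\begin{thm}\label{rigid}
An indecomposable object of $\mc$ has no self-extensions if and only if it is the string object of a curve without self-intersections.
\end{thm}

\begin{cor}\label{reach}
The map $\Gamma'\mapsto T_{\Gamma'}$ is a bijection from triangulations to isoclasses of basic cluster-tilting objects. Every indecomposable object without self-extensions is reachable from $T_\Gamma$ by mutations.
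\end{cor}

In \cite{BZ}, Theorem \ref{indec} is deduced from the classification of modules over string algebras \cite{BR} and the correspondence between strings and curves \cite{ABCP}. Theorem \ref{irred} is obtained there by translating the AR-sequences of \cite{BR}, which are given by hooks and cohooks, and lifting them to $\mc$ case by case. The remaining results use the equivalences of \cite{KY}, their compatibility with mutations of representations, and a case analysis of self-intersections. Zhang, Zhou and Zhu \cite{ZZZ} later proved that extension dimensions are intersection numbers, using \cite{BZ}, the graph maps of \cite{CB} and a surface with additional marked points. The model of \cite{BC} for all gentle algebras again rests on \cite{BR}, whereas Christ \cite{Ch} recovers the classification by means of perverse schobers.

Our proof replaces all of this by three elementary arguments. Theorem \ref{indec} follows from Lemma \ref{split}, a statement of linear algebra whose proof consists of one change of basis. Theorem \ref{irred} follows from a count: in the universal cover, the curves which receive a morphism from a given curve fill the region under a staircase, and the meshes are found by taking a second difference (Lemma \ref{mesh}). No exact sequence has to be constructed. The same staircase gives the formula of \cite{ZZZ} in a few lines (Lemma \ref{hex}), and the last three statements follow.

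The results that we quote are general ones, and each is stated where it is used. They are the basic properties of Amiot's category, Auslander's theorem that a module is determined by Hom-dimensions, a duality of Palu, the mutation theorem of Iyama and Yoshino, and the connectedness of the flip graph.

Several of the ideas have a history. Refining flags by transporting subspaces goes back to Gelfand and Ponomarev \cite{GP} and to Nazarova and Roiter \cite{NR}. Lemma \ref{split} is a form of the existence part of the classification of representations of nets by Haiden, Katzarkov and Kontsevich \cite[Section 4]{HKK}, and its proof is a shortened induction of the same kind. Describing modules by lines in a covering and their stabilizers is the method of Dowbor and Skowro\'nski \cite{DS}. Lemma \ref{hom} is the simplest case of \cite{CB}, expressed by endpoints in the manner of \cite{CCS}. Palu's duality is applied as in \cite{BZ,ZZZ}. I have not found the arguments of Lemmas \ref{mesh} and \ref{hex} in the literature.

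Section 2 classifies the indecomposable objects, and Section 3 determines the AR-triangles. Extensions are computed in Section 4, and Section 5 draws the consequences for flips and mutations.

\section{Indecomposable objects in $\mc_{(S,M)}$}

In Sections 2--4, an \emph{arc} is an internal arc of $\Gamma$ or of its lift to the universal cover, and an \emph{edge} is an arc or a boundary segment.

\subsection{The Jacobian algebra}
The quiver $Q$ of $\Gamma$ has the arcs as vertices. It has an arrow $a\to a'$ for each corner of a triangle at which the arc $a'$ follows the arc $a$ clockwise. The potential is the sum of the $3$-cycles given by the triangles bounded by three arcs. Thus a module $N$ over the Jacobian algebra $J$ is a representation of $Q$ in which two consecutive maps in the same triangle compose to zero. Modules are finite-dimensional, and we put $N_a=0$ if $a$ is a boundary segment. The non-zero paths in $J$ are those which turn around a single marked point, so $J$ is finite-dimensional. We denote by $P_a$ and $I_a$ its indecomposable projective and injective modules.

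The following holds for every quiver with potential whose Jacobian algebra is finite-dimensional. As in \cite{BZ}, the conventions are such that the functor $H$ takes values in representations of $Q$.

\begin{thm}[\cite{A,KR,KZ,RV}]\label{general}
The triangulated category $\mc$ is Hom-finite, Krull--Schmidt and $2$-Calabi--Yau. It has AR-triangles, with AR-translation $[1]$. It has a basic cluster-tilting object $T=\bigoplus_aT_a$ such that $H=\Hom_\mc(T,-[1])$ induces an equivalence $\mc/\add T\to\md J$, with $H(T_a[-1])=P_a$ and $H(T_a[1])=I_a$.
\end{thm}

\subsection{Pairs of flags}
A \emph{flag} in a vector space $V$ is a chain $0=F_0\subsetneq\dots\subsetneq F_m=V$, and its \emph{layers} are the quotients $F_i/F_{i-1}$. Consider finitely many finite-dimensional spaces, each with two flags. Layers of different flags are regarded as different. Suppose that some of the layers are matched in disjoint pairs, and that an isomorphism is given between the two layers of each pair.

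A \emph{splitting} of these data is a decomposition of each space into a direct sum of non-zero subspaces, called \emph{blocks}, such that
\begin{itemize}
\item[(i)] every member of every flag is a sum of blocks, so that every layer inherits a decomposition into blocks;
\item[(ii)] each of the given isomorphisms maps blocks onto blocks.
\end{itemize}

\begin{lem}\label{split}
A splitting always exists.
\end{lem}

\begin{proof}
The total number of layers is at most twice the total dimension, and we use downward induction on this number. Two flags $F,F'$ in a space $V$ have a common adapted basis. So $V=\bigoplus V_{ij}$, where $F_i$ is the sum of the terms with first index at most $i$, and $F'_j$ is the sum of those with second index at most $j$. If every matched layer consists of a single non-zero term $V_{ij}$, then the non-zero terms form a splitting.

Otherwise there are a matched layer $L=F_i/F_{i-1}$ of some space $V$ and an index $j$ such that the image $U$ of $F_i\cap F'_j$ in $L$ is neither $0$ nor $L$. Let $\varphi:L\to L'$ be the isomorphism to its partner. Refine the flags to which $L$ and $L'$ belong by the preimages of $U$ and $\varphi(U)$, and replace $\varphi$ by the induced isomorphisms $U\to\varphi(U)$ and $L/U\to L'/\varphi(U)$. By induction, the new data have a splitting. For the old data it satisfies (i), and it satisfies (ii) except possibly at $\varphi$.

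Identify $L$ with the sum of its blocks in $V$. Then $L=U\oplus C$, where $U$ is the sum of those blocks of $L$ which lie in $F'_j$, and $C$ is the sum of the others. The map $\varphi$ sends the blocks of $U$ onto blocks, and it sends the blocks of $C$ onto blocks modulo $\varphi(U)$. Hence there is a linear map $h:C\to U$ such that $\varphi\circ(1+h)$ sends the blocks of $C$ onto blocks. Extend $h$ by zero on all other blocks of $V$. Then
$$h(V)\subset F_i\cap F'_j,\qquad h(F_{i-1})=0,\qquad h(F'_j)=0 .$$
So $1+h$ is an automorphism of $V$ which preserves the old flags $F$ and $F'$ and induces the identity on all their layers except $L$. Applying it to the blocks of $V$ establishes (ii) at $\varphi$ and changes no other layer.
\end{proof}

\subsection{The universal cover}
Lift $\Gamma$ to the universal cover $\wt S$, and let $G\cong\pi_1(S)$ be the deck group. The dual graph, whose vertices are the triangles of $\wt S$ and in which each arc joins its two adjacent triangles, is a deformation retract of $\wt S$. It is therefore a tree, and $G$ acts freely on it. In particular, $\wt S$ is an increasing union of triangulated polygons. So its marked points have a $G$-invariant counterclockwise cyclic order, in which each point $u$ has an immediate predecessor $u^-$ and successor $u^+$, its neighbours on the boundary. Intervals such as $[p,q)$ refer to this order, with $[p,p)=\emptyset$. A chain of inequalities is read in the linear order which starts at its first term.

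A \emph{chord} $pq$ is an unordered pair of distinct marked points of $\wt S$. Lifting identifies the non-contractible curves with the $G$-orbits of chords. Two chords \emph{cross} if their endpoints are distinct and alternate. Edges never cross each other.

A \emph{track} is an unoriented path without backtracking in the dual tree which contains at least one arc and is finite or infinite in both directions. If a chord is not an edge, then the arcs crossing it form a finite track. Each finite track arises from exactly one chord, which joins the far corners of its two end triangles, and we identify the two. Since $G$ acts freely on the tree, each $g\ne1$ preserves exactly one track, its \emph{axis}, and acts on it by a translation. Thus the stabilizer $G_c$ of a track $c$ is infinite cyclic if $c$ is an axis, and trivial otherwise.

Lifting a $J$-module $N$ gives a representation $\wt N$ of the quiver of $\wt S$ with an action of $G$. This identifies $J$-modules with the $G$-equivariant representations by finite-dimensional spaces which satisfy the lifted relations. For a track $c$, let $k_c$ be the representation with $k$ at each arc of $c$, identity maps between consecutive arcs, and zero elsewhere. Clearly $\End k_c=k$.

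Let $c$ be a finite track or an axis, and let $V$ be a finite-dimensional $G_c$-module. Only finitely many translates of $c$ contain a given arc. So $\bigoplus_{g\in G/G_c}g(k_c\otimes V)$ is the lift of a $J$-module $M(c,V)$. For the same reason this sum is also a product, which gives
\begin{equation}\label{adj}
\Hom_J(N,M(c,V))=\Hom_{G_c}(\wt N,k_c\otimes V).
\end{equation}
We abbreviate $M(pq,k)$ to $M(pq)$, and put $k_{pq}=0$ and $M(pq)=0$ if $pq$ is an edge.

\begin{prop}\label{modules}
Let $c$ run through representatives of the $G$-orbits of finite tracks and axes. Every $J$-module $N$ is isomorphic to a finite sum $\bigoplus_cM(c,V_c)$, and the $G_c$-modules $V_c$ are unique up to isomorphism.
\end{prop}

\begin{proof}
Each of the two triangles adjacent to an arc $a$ provides a map $\alpha$ into $N_a$ and a map $\beta$ out of $N_a$. They define a flag $0\subset\im\alpha\subset\ker\beta\subset N_a$, where repetitions are omitted. For each arrow acting by a non-zero map $\beta:N_a\to N_{a'}$, match the layers $N_a/\ker\beta$ and $\im\beta$ by means of $\beta$. Choose a splitting by Lemma \ref{split}.

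Now an arrow either annihilates a block or maps it isomorphically onto a block. In the second case we call the two blocks linked. A block belongs to just one layer of each flag, so it has at most one link in each of its two adjacent triangles. Hence the blocks form finitely many paths and cycles, which do not backtrack in the dual graph of $\Gamma$. Each lift of such a path or cycle follows a finite track or an axis $c$, and spans a summand of $\wt N$ which is a sum of copies of $k_c$. Collecting terms, we obtain a decomposition
\begin{equation}\label{dec}
\wt N=\bigoplus_{d}k_d\otimes V_d,
\end{equation}
where $d$ runs through all finite tracks and axes, and $G$ permutes the summands. Since $\End k_c=k$, the action of $G_c$ on $k_c\otimes V_c$ comes from an action on $V_c$. This proves existence.

For $d\neq c$, every composition $k_c\to k_d\to k_c$ vanishes, since otherwise $k_c$ would be a summand of the indecomposable representation $k_d$. So the $G_c$-module $V_c$ is the quotient of $\Hom(k_c,\wt N)$ by the maps whose composition with every map $\wt N\to k_c$ is zero. This proves uniqueness.
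\end{proof}

\begin{proof}[Proof of Theorem \ref{indec}]
By Theorem \ref{general} and Proposition \ref{modules}, the indecomposable objects are the $T_a$ and the indecomposable preimages under $H$ of the modules $M(c,V)$ with $V$ indecomposable.

If $c$ is finite, then $V=k$. This gives one object $X(\gamma)$ for each non-boundary curve $\gamma\notin\Gamma$, and we complete the list (1) by putting $X(a)=T_a$.

For each representative axis $c$, choose a generator $b$ of $G_c$. The indecomposable $G_c$-modules are the modules $V_{\lambda,n}$ on which $b$ acts by a Jordan block of size $n\geq1$ with eigenvalue $\lambda\in k^*$. We denote the corresponding objects by $X(\lambda,b^n)$. Every $g\neq1$ is conjugate to $b^{n}$ or $b^{-n}$ for exactly one chosen $b$ and one $n\ge1$, which are determined by the axis and the translation length of $g$. This gives the list (2).
\end{proof}

We write $X(pq)=X(\gamma)$ if $pq$ is a lift of $\gamma$. Then $HX(pq)=M(pq)$ for every chord $pq$.

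\section{Irreducible morphisms in $\mc_{(S,M)}$}

We write $\hm{A}{B}=\dim_k\Hom(A,B)$. The symbol $\delta$ is the Kronecker delta, applied to objects up to isomorphism.

\subsection{Morphisms in the universal cover}

\begin{lem}\label{hom}
For chords $pq$ and $uv$ we have $\hm{k_{pq}}{k_{uv}}=1$ if, possibly after exchanging $u$ and $v$, there is an edge $rs$ with
$$p\le u<r<q\le v<s .$$
Otherwise $\hm{k_{pq}}{k_{uv}}=0$.
\end{lem}

\begin{proof}
Such an edge crosses both chords, so we may assume that the chords are tracks with a common arc. The common arcs form a subtrack. A morphism is given by a single scalar on this subtrack and is zero elsewhere. The only conditions on the scalar come from the two end triangles of the subtrack.

Let $rs$ be the last common arc in the direction of $q$, with the names chosen so that $q,v\in(r,s)$. Let $w\in(r,s)$ be the third corner of the triangle beyond it. The maps in this triangle which involve $rs$ are $ws\to rs\to rw$. A non-zero scalar commutes with them if and only if $pq$ does not cross $ws$ and $uv$ does not cross $rw$, that is, if and only if $r<q\le w\le v<s$. As neither $rw$ nor $ws$ is common to the two tracks, $q$ and $v$ are not both before or both after $w$. So the condition is equivalent to $r<q\le v<s$. In this form it is the same for every common arc $rs$, because the intervals $(r,s)$ are nested. The other end gives in the same way the condition $s<p\le u<r$.
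\end{proof}

Let $pq$ be a chord which is not an edge. List the arcs crossing it, from $p$ to $q$, as $r_1s_1,\dots,r_ms_m$, where
$$p<r_1\le\dots\le r_m<q<s_m\le\dots\le s_1 .$$
Add one side of each end triangle by putting $(r_0,s_0)=(p,s_1)$ and $(r_{m+1},s_{m+1})=(r_m,q)$. We call the edges $r_is_i$ with $0\le i\le m+1$ the \emph{staircase} of $pq$. Two consecutive edges are sides of one triangle, so $r_{i-1}=r_i$ or $s_{i-1}=s_i$ for each $i\geq 1$.

\begin{lem}\label{mesh}
If $c$ is a track and $uv$ is a chord which is not an edge, then
$$\hm{k_c}{k_{uv}}-\hm{k_c}{k_{u^-v}}-\hm{k_c}{k_{uv^-}}+\hm{k_c}{k_{u^-v^-}}=\delta_{c,uv}.$$
\end{lem}

\begin{proof}
The left side only involves the restriction of $k_c$ to finitely many triangles. If $c$ is infinite, we may thus replace it by a sufficiently long finite subtrack. So let $c=pq$, with staircase $r_is_i$.

For $x\in[p,r_m)$ put $\sigma(x)=s_i$, where $i$ is the least index with $r_i\in(x,q)$. For all other $x$ put $\sigma(x)=q$. Let $f(x,y)$ be $1$ if $y\in[q,\sigma(x))$, and $0$ otherwise. Lemma \ref{hom} says that $\hm{k_{pq}}{k_{xy}}=f(x,y)+f(y,x)$. Since $f(x,v)-f(x,v^-)=\delta_{v,q}-\delta_{v,\sigma(x)}$, we have
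$$f(u,v)-f(u^-,v)-f(u,v^-)+f(u^-,v^-)=\delta_{v,\sigma(u^-)}-\delta_{v,\sigma(u)}.$$
If $u$ is none of the $r_i$, then $\sigma(u^-)=\sigma(u)$. If $u=r_i$ with $i\ge1$, then $\sigma(u^-)$ and $\sigma(u)$ are both joined to $u$ by edges of the staircase, so neither of them is $v$. If $u=p$, then $\sigma(u^-)=q$ and $\sigma(u)=s_1\ne v$. Hence the right side equals $\delta_{u,p}\delta_{v,q}$. Now add the same identity with $u$ and $v$ exchanged.
\end{proof}

\subsection{AR-triangles in $\mc_{(S,M)}$}
For an indecomposable object $Y$ we define the expected first and middle terms of its AR-triangle by
$$
\begin{array}{lll}
Y^-=X(u^-v^-),&E_Y=X(u^-v)\oplus X(uv^-)&\text{if }Y=X(uv),\\[2pt]
Y^-=Y,&E_Y=X(\lambda,b^{n-1})\oplus X(\lambda,b^{n+1})&\text{if }Y=X(\lambda,b^n),
\end{array}
$$
where $X(\lambda,b^0)=0$.

\begin{lem}\label{count}
If $Y\notin\add T$, then every indecomposable $J$-module $N$ satisfies
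$$\hm{N}{HY}-\hm{N}{HE_Y}+\hm{N}{HY^-}=\delta_{N,HY}.$$
\end{lem}

\begin{proof}
Decompose $\wt N$ as in \eqref{dec}. By \eqref{adj} we have $\hm{N}{M(xy)}=\sum_d\hm{k_d}{k_{xy}}\dim V_d$ for every chord $xy$. So for $Y=X(uv)$ the left side is $\dim V_{uv}=\delta_{N,HY}$, by Lemma \ref{mesh}.

Let $Y=X(\lambda,b^n)$, and let $c$ be the axis of $b$. The group $G_c$ permutes the tracks $d\ne c$ freely. If $N'$ is the sum of the $k_d\otimes V_d$ over representatives of these orbits, then \eqref{adj} gives
$$\hm{N}{M(c,V_{\lambda,n})}=\dim\Hom_{G_c}(V_c,V_{\lambda,n})+n\,\hm{N'}{k_c}.$$
The second term is linear in $n$ and cancels in the alternating sum. The first term is $\min(l,n)$ if $V_c\cong V_{\lambda,l}$ for some $l$, and zero otherwise. Finally, $2\min(l,n)-\min(l,n-1)-\min(l,n+1)=\delta_{l,n}$.
\end{proof}

\begin{lem}\label{inj}
If $rs$ is a lift of the arc $a$, then
$$P_a=M(r^+s^+),\qquad I_a=M(r^-s^-),\qquad I_a/\soc I_a=M(r^-s)\oplus M(rs^-).$$
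\end{lem}

\begin{proof}
The module $I_a$ has a basis dual to the non-zero paths ending in $rs$. Apart from the trivial path, these turn around $r$ or around $s$. So they start at the arcs $rw$ with $w\in(s,r^-)$ and at the arcs $sw$ with $w\in(r,s^-)$. Since no arc crosses $rs$, the first family consists of the arcs crossing $r^-s$, and the second of the arcs crossing $rs^-$. Together with $rs$, they are the arcs crossing $r^-s^-$. This proves the two statements on $I_a$, and the statement on $P_a$ is dual.
\end{proof}

We use the following theorem of Auslander \cite{Au,Bo}: two modules $A$ and $B$ over a finite-dimensional algebra are isomorphic if $\hm{N}{A}=\hm{N}{B}$ for all indecomposable modules $N$.

\begin{prop}\label{AR}
Let $Y[1]\to E\to Y\to Y[2]$ be the AR-triangle ending in an indecomposable object $Y$. Then $Y[1]\cong Y^-$ and $E\cong E_Y$.
\end{prop}

\begin{proof}
We first show that
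\begin{equation}\label{weak}
Y[1]\cong Y^-\quad\text{and}\quad HE\cong HE_Y .
\end{equation}
Applying $\Hom_\mc(T,-)$ to the triangle gives an exact sequence
$$\Hom_\mc(T,E)\lra\Hom_\mc(T,Y)\lra H(Y[1])\lra HE\lra HY.$$
If $Y=T_a$, then the first map has a one-dimensional cokernel, $H(Y[1])=I_a$ and $HY=0$. So $HE\cong I_a/\soc I_a$, and \eqref{weak} follows from Lemma \ref{inj}.

If $Y\notin\add T$, then the first map is onto, so $H(Y[1])$ is the kernel of $HE\to HY$. The latter map is right almost split, since $E\to Y$ is so and $H$ induces an equivalence $\mc/\add T\to\md J$. Hence
$$\hm{N}{HY}-\hm{N}{HE}+\hm{N}{H(Y[1])}=\delta_{N,HY}$$
for all indecomposable $N$. By Lemma \ref{count} and Auslander's theorem,
\begin{equation}\label{cancel}
H(Y[1])\oplus HE_Y\cong HY^-\oplus HE .
\end{equation}
If $Y[1]=T_a$ for some $a$, then $HY=P_a$, and $Y^-=T_a$ by Lemma \ref{inj}. Otherwise $HY$ is not projective and $H(Y[1])$ is indecomposable, so $0\to H(Y[1])\to HE\to HY\to0$ is an AR-sequence. Its left term is not a summand of $HE$, because an irreducible map is a proper monomorphism or a proper epimorphism. So \eqref{cancel} forces $H(Y[1])\cong HY^-$. In both cases $Y[1]\cong Y^-$, and cancellation in \eqref{cancel} completes the proof of \eqref{weak}.

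Thus $E$ and $E_Y$ can differ only in the multiplicities of the $T_a$. The AR-triangle ending in $Y[1]$ has middle term $E[1]$. Moreover $E_{Y[1]}\cong E_Y[1]$, by the first part of \eqref{weak} for $Y$ and for the summands of $E_Y$. So \eqref{weak} for $Y[1]$ gives $H(E[1])\cong H(E_Y[1])$. Counting the summands $I_a=H(T_a[1])$ shows that the multiplicities of the $T_a$ agree as well.
\end{proof}

If $u^-v^-$ is a lift of $\gamma$, then $uv^-$, $u^-v$ and $uv$ are lifts of ${}_s\gamma$, $\gamma_e$ and ${}_s\gamma_e$. Hence Proposition \ref{AR} proves Theorem \ref{irred} and Proposition \ref{tau}. It also shows that the band objects form homogeneous tubes.

\section{Extensions and Intersections}

For non-boundary curves $\gamma$ and $\gamma'$, let $I(\gamma,\gamma')$ be the number of lifts of $\gamma$ which cross a fixed lift of $\gamma'$. This is the usual intersection number, with endpoints ignored and self-intersections counted twice. We only need the standard fact that a family of curves can be drawn without intersections or self-intersections, except at endpoints, if and only if $I$ vanishes on it. Indeed, crossing chords force an intersection. For the converse, make the triangles ideal hyperbolic triangles and take geodesic representatives, whose distinct lifts meet only if their endpoints alternate.

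The next lemma is a version, for a triangulated polygon, of the fact that a game of Hex has exactly one winner.

\begin{lem}\label{hex}
The sum $\hm{k_{pq}}{k_{u^-v^-}}+\hm{k_{uv}}{k_{p^-q^-}}$ is $1$ if the chords $pq$ and $uv$ cross, and $0$ otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{hom}, the first term is non-zero if and only if, possibly after exchanging $u$ and $v$, there is an edge $rs$ with $p<u\le r<q<v\le s$. The second term is symmetric to the first. So both vanish unless the chords cross, and we may assume $p<u<q<v$. We have to show that exactly one of the following holds:
\begin{itemize}
\item[(a)] some edge joins $[u,q)$ to $[v,p)$;
\item[(b)] some edge joins $[p,u)$ to $[q,v)$.
\end{itemize}
They cannot both hold, since the two edges would cross. If $pq$ is an edge, then (b) holds. Otherwise consider the staircase of $pq$, and let $i$ be the least index with $s_i\in[q,v)$. It exists because $s_{m+1}=q$. If $r_i\in[p,u)$, then (b) holds. If not, then $i>0$ and $s_{i-1}\in[v,p)$. Hence $r_{i-1}=r_i\in[u,q)$, and (a) holds.
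\end{proof}

This gives a new proof of the formula of \cite{ZZZ}.

\begin{thm}\label{ext}
For all non-boundary curves $\gamma$ and $\gamma'$,
$$\dim_k\Ext^1_\mc(X(\gamma),X(\gamma'))=I(\gamma,\gamma').$$
\end{thm}

\begin{proof}
In a Hom-finite $2$-Calabi--Yau category with a cluster-tilting object $T$, the space of maps $Y\to Z[1]$ factoring through $\add T$ is dual to $\Hom_{\mc/\add T}(Z,Y[1])$, see \cite[Lemma 3.3]{P}. Therefore
$$\dim_k\Ext^1_\mc(Y,Z)=\hm{HY}{H(Z[1])}+\hm{HZ}{H(Y[1])}.$$
Take $Y=X(pq)$ and $Z=X(uv)$, where $pq$ and $uv$ are lifts of $\gamma$ and $\gamma'$. By Proposition \ref{AR} and \eqref{adj}, the right side equals
$$\sum_{g\in G}\Bigl(\hm{k_{g(pq)}}{k_{u^-v^-}}+\hm{k_{uv}}{k_{g(p^-q^-)}}\Bigr).$$
By Lemma \ref{hex}, this is the number of chords $g(pq)$ which cross $uv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For string objects, take $\gamma'=\gamma$ in Theorem \ref{ext}. A band object $Y$ satisfies $Y[1]\cong Y$, so $\Ext^1_\mc(Y,Y)\cong\End_\mc(Y)\ne0$.
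\end{proof}

\section{Flips and Mutations}

Recall that an object $U$ is cluster-tilting if $\add U$ consists exactly of the objects $Z$ with $\Ext^1_\mc(U,Z)=0$. We quote the two general facts on which the notions of mutation and flip rest.
\begin{itemize}
\item[(1)] In a Hom-finite Krull--Schmidt $2$-Calabi--Yau category, each indecomposable summand of a basic cluster-tilting object can be replaced by exactly one other indecomposable object so that the result, its \emph{mutation}, is again basic cluster-tilting \cite[Theorem 5.3]{IY}.
\item[(2)] Each internal arc of a triangulation of $(S,M)$ can be replaced by exactly one other so that the result, its \emph{flip}, is again a triangulation. Any two triangulations are connected by flips \cite{Ha,FST}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{flip} and Corollary \ref{reach}]
Let $U$ be a basic cluster-tilting object. By Theorems \ref{rigid} and \ref{ext}, its summands are given by simple curves which do not intersect each other. Any non-boundary curve $\gamma$ intersecting none of them has $\Ext^1_\mc(U,X(\gamma))=0$, and so is one of them. Hence $U=T_{\Gamma'}$ for a triangulation $\Gamma'$, which is unique by Theorem \ref{indec}.

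The same applies to $\mu_a(U)$. Its triangulation differs from $\Gamma'$ exactly in $a$, so it is $f_a(\Gamma')$. Since $T_\Gamma=T$ is cluster-tilting, (2) now shows that $T_{\Gamma'}$ is cluster-tilting for every triangulation $\Gamma'$, and that it is obtained from $T$ by mutations. Finally, an indecomposable object without self-extensions is given by a simple non-boundary curve, and every such curve belongs to a triangulation.
\end{proof}

\begin{thebibliography}{ABCP}

\bibitem[A]{A} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.

\bibitem[ABCP]{ABCP} I.~Assem, T.~Br\"ustle, G.~Charbonneau-Jodoin and P.-G.~Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory \textbf{4} (2010), 201--229.

\bibitem[Au]{Au} M.~Auslander, \emph{Representation theory of finite dimensional algebras}, Contemp. Math. \textbf{13} (1982), 27--39.

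\bibitem[BC]{BC} K.~Baur and R.~Coelho Sim\~oes, \emph{A geometric model for the module category of a gentle algebra}, Int. Math. Res. Not. (2021), no.~15, 11357--11392.

\bibitem[Bo]{Bo} K.~Bongartz, \emph{A generalization of a theorem of M.~Auslander}, Bull. London Math. Soc. \textbf{21} (1989), 255--256.

\bibitem[BZ]{BZ} T.~Br\"ustle and J.~Zhang, \emph{On the cluster category of a marked surface without punctures}, Algebra Number Theory \textbf{5} (2011), 529--566; arXiv:1005.2422.

\bibitem[BR]{BR} M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem[CCS]{CCS} P.~Caldero, F.~Chapoton and R.~Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1347--1364.

\bibitem[Ch]{Ch} M.~Christ, \emph{Cluster theory of topological Fukaya categories}, arXiv:2209.06595.

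\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra \textbf{126} (1989), 259--263.

\bibitem[DS]{DS} P.~Dowbor and A.~Skowro\'nski, \emph{Galois coverings of representation-infinite algebras}, Comment. Math. Helv. \textbf{62} (1987), 311--337.

\bibitem[FST]{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[GP]{GP} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017), 247--318; arXiv:1409.8611.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

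\bibitem[IY]{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem[KR]{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem[KY]{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. \textbf{226} (2011), 2118--2168.

\bibitem[KZ]{KZ} S.~Koenig and B.~Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. \textbf{258} (2008), 143--160.

\bibitem[LF]{LF} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. \textbf{98} (2009), 797--839.

\bibitem[NR]{NR} L.~A.~Nazarova and A.~V.~Roiter, \emph{A problem of I.~M.~Gelfand}, Funct. Anal. Appl. \textbf{7} (1973).

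\bibitem[P]{P} Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated categories}, Ann. Inst. Fourier \textbf{58} (2008), 2221--2248.

\bibitem[RV]{RV} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem[ZZZ]{ZZZ} J.~Zhang, Y.~Zhou and B.~Zhu, \emph{Cotorsion pairs in the cluster category of a marked surface}, J. Algebra \textbf{391} (2013), 209--226.

\end{thebibliography}

\end{document}
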